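# Metabelian ρ-invariants and twist knots from one gluing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis proved that certain metabelian von Neumann ρ-invariants are homomorphisms on the subgroup of the topological concordance group generated by anisotropic knots. By estimating them, he showed that an infinite family of twist knots is linearly independent. We derive both results from one gluing lemma, and we replace his estimates by an exact formula. The formula also shows that all twist knots other than the unknot, the figure-eight knot and the stevedore knot are linearly independent.

## 1. Results

Manifolds are compact and oriented. Slice discs are locally flat, and $\mathcal C$ is the topological concordance group. Write $M(L)$ for the zero surgery on $L$, and $\rho^0(L)$ for its ρ-invariant with respect to abelianization.

Let $p$ be a symmetric Laurent polynomial. Let $R$ be $\mathbb Q[t^{\pm1}]$ with all polynomials coprime to $p$ inverted. Put
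$$A(K)=H_1(M(K);\mathbb Q[t^{\pm1}]),\qquad A^p(K)=A(K)\otimes R.$$
A submodule is *isotropic* if the Blanchfield form vanishes on it. The knot $K$ is *$p$-anisotropic* if $0$ is the only isotropic submodule of $A^p(K)$.

For a submodule $P$ of either module, let $\rho(K,P)$ be the ρ-invariant of $M(K)$ for the quotient of $\pi=\pi_1M(K)$ by $\{\gamma\in[\pi,\pi]:[\gamma]\in P\}$. The zero submodules of $A(K)$ and $A^p(K)$ give $\rho^1(K)$ and $\rho^1_p(K)$ respectively.

The double twist knot $K(a,b)$ bounds the plumbing of two unknotted annuli with $a$ and $b$ full twists. Its Seifert matrix is $\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$. As in [D1], put $T_n=K(n,1)$. Then $T_0$, $T_{-1}$ and $T_{-2}$ are the unknot, the figure-eight knot and the stevedore knot.

The main results of [D1] are the following obstruction and its application.

**Theorem A** ([D1, Theorem 4.1]). *If the knots $K_i$ are $p$-anisotropic and $\#_i\, m_iK_i$ is slice, then $\sum_i m_i\rho^1_p(K_i)=0$.*

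**Theorem B** ([D1, Theorem 6.1, Corollary 6.2]). *The knots $T_{-q^2-q-1}$, $q\ge2$, have $\rho^1<0$ and are linearly independent in $\mathcal C$.*

### Previous work

Davis proves Theorem B by first bounding $\rho^1$ in terms of $\rho^0$ of a metabolizing link. He then draws such a link for $T_n\#T_n$ and estimates its $\rho^0$ through surgeries, handle slides and an equivariant intersection count.

In [D2] he combines the same bound with Cimasoni–Florens signatures and a result of Tamulis [Ta]. This gives independence of the twist knots of algebraic order two, with twelve possible exceptions. Lee [Le] adapts the proof of Theorem A to rational concordance.

Kim [Ki] proved independence of the algebraically slice twist knots other than $T_0$ and $T_{-2}$. Livingston and Naik [LN] treated families of algebraic order four. Iltgen [I] bounded the stable 4-genus of individual twist knots. In the smooth category, the full independence statement follows from Lisca [Ls].

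### What is new

**Theorem 1.** *For nonzero integers $a$ and $b$,*
$$\rho^1(K(a,b))=\frac13\Big(a+\frac1a+b+\frac1b\Big).$$
*In particular, $\rho^1(T_n)=(n+1)^2/(3n)$.*

**Theorem 2.** *The knots $T_n$, $n\in\mathbb Z\setminus\{0,-1,-2\}$, are linearly independent in $\mathcal C$.*

To my knowledge both theorems are new. Computing $\rho^1$ is posed as an open problem in [CHL]. Davis asks whether $\rho^1(T_{-3})=0$ [D1, Question 1]; the value is $-4/9$.

Sections 2–4 prove Theorems A and B in full.

- For Theorem A, we shorten the standard argument. We split the invariant on the 3-manifold, so only the slice disc exterior needs further study. No localized derived series of a 4-manifold is used.
- For Theorem B, the method is new. We treat $M(K(a,b))$ as a torus bundle with rational monodromy, and apply the same gluing lemma. This removes the metabolizing links, the bound, and all the diagrammatic estimates. The only numerical inputs are the signatures of the rational elliptic surface and of torus links.

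Section 5 is not needed for Theorems A and B. It reproves Davis's bound and finishes Theorem 2.

## 2. The gluing lemma

Let $G$ be a countable group, and let $\mathcal U$ be the algebra of operators affiliated to its von Neumann algebra. We use three standard facts; see [COT1, §§2, 5] and [LS].

**(F1)** The number $\rho(Y,\phi)$ depends only on $Y$ and $\ker\phi$, and it changes sign with the orientation. For a 4-manifold $W$ and $\phi:\pi_1W\to G$,
$$\rho(\partial W,\phi)=\sigma^{(2)}(W,\phi)-\sigma(W).$$
Moreover, $|\sigma^{(2)}(W,\phi)|$ is at most the dimension of the image of $H_2(W;\mathcal U)\to H_2(W,\partial W;\mathcal U)$.

**(F2)** If $g\in G$ has infinite order, then $g-1$ is invertible in $\mathcal U$. Hence $H_*(S^1\times F;\mathcal U)=0$ whenever the $S^1$ factor has infinite order in $G$.

**(F3)** Let $G=B\rtimes\mathbb Z$ with $B$ torsion-free abelian, and let $(Z,Z_0)$ be homotopy equivalent to a finite CW pair. If $H_i(Z,Z_0;\mathbb Q)=0$ for $i\le k$, then $H_i(Z,Z_0;\mathcal U)=0$ for $i\le k$ [COT1, Proposition 2.10].

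By (F1), $\rho(T^3,\phi)=0$ for every $\phi$, since $-\mathrm{id}$ reverses orientation and preserves every subgroup of $\mathbb Z^3$.

**Lemma 3.** *Let $U=S^1\times F$, where $F$ is a disc or an annulus. Embed $U$ with opposite orientations in closed connected 3-manifolds $Y_1$ and $Y_2$, and put*
$$Y=(Y_1\setminus\operatorname{int}U)\cup_{\partial U}(Y_2\setminus\operatorname{int}U).$$
*Let $\phi_i:\pi_1Y_i\to G$ agree on $\pi_1U$ and send the $S^1$ factor to an element of infinite order. They induce a homomorphism $\pi_1Y\to G$, and the following hold.*

*(a) If $H_1(U;\mathbb Q)\to H_1(Y_1;\mathbb Q)\oplus H_1(Y_2;\mathbb Q)$ is injective, then $\rho(Y)=\rho(Y_1)+\rho(Y_2)$.*

*(b) If $Y_i=\partial X_i$ and $X=X_1\cup_UX_2$, then*
$$\rho(Y)+\sigma(X)=\sum_{i=1}^2\big(\rho(Y_i)+\sigma(X_i)\big).$$
*Here $\phi_i$ need not extend over $X_i$.*

*Proof.* Glue $Y_1\times[0,1]$ to $Y_2\times[0,1]$ along $U\times1$. The result $W$ has boundary $Y\sqcup-Y_1\sqcup-Y_2$. By van Kampen's theorem, the $\phi_i$ define a homomorphism on $\pi_1W$.

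By (F2) and Mayer–Vietoris, $H_2(W;\mathcal U)$ comes from $Y_1\sqcup Y_2$. So $\sigma^{(2)}(W)=0$ and
$$\rho(Y)-\rho(Y_1)-\rho(Y_2)=-\sigma(W).$$
In (a), $H_2(W;\mathbb Q)$ also comes from the boundary, so $\sigma(W)=0$. In (b), $X\cong X_1\cup W\cup X_2$, and Novikov additivity gives $\sigma(W)=\sigma(X)-\sigma(X_1)-\sigma(X_2)$. ∎

This cobordism is classical. For solid tori it is used in [COT2], and [To] gives an analogous formula for unitary ρ-invariants.

## 3. Proof of Theorem A

Suppose $H_1(Z)=\mathbb Z$ is generated by a based loop $\mu$, and let $\epsilon$ be the abelianization. Then
$$\pi_1Z\to H_1(Z;R)\rtimes\mathbb Z,\qquad \gamma\mapsto\big([\gamma\mu^{-\epsilon(\gamma)}],\epsilon(\gamma)\big)\tag{1}$$
is a homomorphism, natural in $(Z,\mu)$. For $Z=M(K)$, reducing modulo $P$ gives a homomorphism $\phi_P$ whose ρ-invariant is $\rho(K,P)$.

The manifold $M(K_1\#K_2)$ is the union of the two knot exteriors. So it arises from $M(K_1)$ and $M(K_2)$ as in Lemma 3, with $U$ the surgery solid torus. Its module is the orthogonal sum $A^p(K_1)\oplus A^p(K_2)$. The core of $U$ is a meridian, which has infinite order in $H_1$. Lemma 3(a) and induction therefore give, for every submodule $P$,
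$$\rho(\#_iK_i,P)=\sum_i\rho\big(K_i,P\cap A^p(K_i)\big).\tag{2}$$

**Proposition 4.** *If $K=\#_i\,e_iK_i$ is slice, with $e_i=\pm1$, then there are isotropic submodules $P_i\subset A^p(K_i)$ with $\sum_i e_i\rho(K_i,P_i)=0$.*

*Proof.* We have $M(-K_i)=-M(K_i)$. This identification preserves isotropy and negates ρ, so we may assume that every $e_i=1$.

Let $E$ be the exterior of a slice disc, and let $P=\ker\big(A^p(K)\to H_1(E;R)\big)$. The homomorphism (1) for $E$, restricted to $M(K)$, has the same kernel as $\phi_P$. Since $H_*(E,\mu;\mathbb Z)=0$, we have $\sigma(E)=0$, and (F2) and (F3) give $H_2(E;\mathcal U)=0$. Hence $\rho(K,P)=0$.

The same facts with $G=\mathbb Z$ show that $H_2(E;R)$ is torsion. This implies that $P$ is isotropic, by the following classical argument.

Let $u,v$ be disjoint 1-cycles over $R$ in $M(K)$ that bound chains $C_u,C_v$ in $E$. Choose $0\ne d\in R$ and a chain $c$ in $M(K)$ with $\partial c=du$. The cycle $dC_u-c$ is torsion in homology, so its intersection number with $C_v$ is zero. Thus the Blanchfield pairing of $u$ and $v$ is
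$$(c\cdot v)/d=\pm\, C_u\cdot C_v\in R,$$
which is zero in $\mathbb Q(t)/R$.

Now put $P_i=P\cap A^p(K_i)$ and apply (2). ∎

For Theorem A, list each $K_i$ exactly $|m_i|$ times. Anisotropy forces every submodule in Proposition 4 to be zero. ∎

Davis notes that "slice" can be weakened to "$(1.5)$-solvable". The same holds here: for a $(1.5)$-solution, the two properties of $P$ follow from [COT1, Theorems 4.2 and 4.4].

## 4. Proofs of Theorems 1 and B

The model for this section is the computation of signature defects of torus bundles by Meyer [Me] and Atiyah [At].

### 4.1. Two classical formulas

Let $L$ be an oriented link with connected Seifert surface $\Sigma$ and Seifert matrix $V$. Give $L$ the framing induced by $\Sigma$. Let $\Lambda$ be the linking matrix and $S_L$ the surgered manifold. Let $\epsilon:\pi_1S_L\to\mathbb Z$ send every meridian to $1$. Then
$$\rho(S_L,\epsilon)+\sigma(\Lambda)=\textstyle\int\sigma_L,\tag{3}$$
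where the right side is the average of the Levine–Tristram signature over the circle.

For knots this is [COT2, Proposition 5.1]. In general, take the trace of the surgery and remove a neighbourhood $\hat\Sigma\times D^2$ of the pushed-in, capped-off Seifert surface. The remaining manifold has signature $\sigma(\Lambda)$, and $\epsilon$ extends over it. Its extra boundary component $\hat\Sigma\times S^1$ has $\rho=0$, by reflection. By (F2), its form over $\mathcal U$ is that of the exterior of $\Sigma$ in $B^4$. That form is $(1-t)V+(1-t^{-1})V^T$ [Ko], which gives (3).

Next, the positive torus link $T(r,s)$ satisfies Brieskorn's formula [Br, Li]:
$$\sigma_{T(r,s)}(e^{2\pi i\theta})=\sum_{0<j<r}\ \sum_{0<k<s}\operatorname{sgn}\sin\pi\Big(\frac jr+\frac ks+\theta\Big),\qquad 0<\theta<1.$$
The $(j,k)$ term has average $2|j/r+k/s-1|-1$. Since $\sum_{0<j,k<n}|j+k-n|=n(n-1)(n-2)/3$, we obtain
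$$\textstyle\int\sigma_{T(n,n)}=-\dfrac{n^2-1}{3}.\tag{4}$$

### 4.2. An additive formula

Let $x,y$ be the coordinate circles of $T^2$, and let $z=\partial D^2$. Consider a word
$$w=(c_1,a_1)\cdots(c_k,a_k),\qquad c_i\in\{x,y\},\quad a_i\in\mathbb Z\setminus\{0\}.$$
Choose points $\theta_1,\dots,\theta_k$ in order on $\partial D^2\setminus\{1\}$. Form $X(w)$ from $T^2\times D^2$ by attaching a 2-handle along each $c_i\times\theta_i$, with framing $a_i$ relative to $T^2\times\theta_i$. Put $Y(w)=\partial X(w)$.

Let $\epsilon:\pi_1Y(w)\to\mathbb Z$ be intersection with the *base torus* $T^2\times1$. Take
$$G=\big(\mathbb Q^2\rtimes GL_2(\mathbb Q)\big)\times\mathbb Z.$$
Call $\phi:\pi_1Y(w)\to G$ *affine with monodromy* $h\in GL_2(\mathbb Q)\times\mathbb Z$ if:

- $\phi$ sends the loops $x,y$ of the base torus to the standard basis of $\mathbb Q^2$; and
- $\phi(\gamma)\equiv h^{\epsilon(\gamma)}$ modulo $\mathbb Q^2$ for all $\gamma$.

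Start with one letter. The manifold $Y(x,a)$ is obtained by $a$-surgery on a fibre of the trivial circle bundle $x\times(y\times z)$. Hence, for a sign $\delta$ fixed by orientation conventions,
$$\pi_1Y(x,a)=\langle x,y,z\mid x\text{ central},\ x=[z,y]^{\delta a}\rangle.\tag{5}$$
Send $x,y$ to the standard basis, and send $z$ to
$$h_a=\left(\begin{pmatrix}1&\delta/a\\0&1\end{pmatrix},\,1\right).$$
Then $[z,y]$ goes to the vector $(\delta/a,0)$, so the relations hold and we get an affine homomorphism $\phi$. Define
$$f(a)=\rho(Y(x,a),\phi).$$
Reflecting $x$ shows that $f(-a)=-f(a)$. A quarter turn of $T^2$ gives an affine homomorphism for $Y(y,a)$, also with ρ-invariant $f(a)$. For one-letter words $\sigma(X(w))=0$, since $H_2(X(w))$ is generated by the base torus.

Gluing $X(w)$ to $X(w')$ along neighbourhoods $U=T^2\times I$ of their base tori gives $X(ww')$. Two affine homomorphisms agree on $U$. Modulo $\mathbb Q^2$ each is pulled back from its base circle, so together they induce an affine homomorphism whose monodromy is the product of the two.

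Inductively, every word gets an affine homomorphism $\phi_w$, and Lemma 3(b) gives
$$\boxed{\ \rho(Y(w),\phi_w)+\sigma(X(w))=\sum_i f(a_i).\ }\tag{6}$$

### 4.3. Three words

**First word: $w=(x,a)(y,b)$.**

The standard handle diagram of $T^2\times D^2$ is the Borromean rings, with two dotted components and one $0$-framed component. The two new 2-handles are attached along meridians of the dotted circles, with framings $a$ and $b$. (See [GS, §8.2] for $a=b=-1$.)

The $0$-framed component bounds a plumbing of two untwisted bands, one through each dotted circle. Cancelling the 1-handles puts $a$ and $b$ full twists into these bands. So $X(w)$ is the $0$-trace of $K=K(a,b)$. Thus $Y(w)=M(K)$ and $\sigma(X(w))=0$.

Here $\epsilon$ is the abelianization of $\pi=\pi_1M(K)$. The $\mathbb Z$-coordinate of $\phi_w$ is $2\epsilon$, so $\ker\phi_w\subset[\pi,\pi]$. On $[\pi,\pi]$, the map $\phi_w$ takes values in $\mathbb Q^2$, so it factors through a linear map $A(K)\to\mathbb Q^2$. The loops $x,y$ show that this map is onto. Since $K$ has genus one, $\dim A(K)\le2$, so it is an isomorphism. Hence $\phi_w$ has the kernel that defines $\rho^1$, and (6) reads
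$$\rho^1(K(a,b))=f(a)+f(b).\tag{7}$$

**Second word: $w=\big((x,-1)(y,-1)\big)^6$.**

Now $X(w)$ is the elliptic surface $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$ minus a neighbourhood of a regular fibre [GS, §8.2]. So $Y(w)=T^3$ and $\sigma(X(w))=-8$. Formula (6) gives $12f(-1)=-8$, that is,
$$f(1)=\tfrac23.\tag{8}$$

**Third word: $w=(x,n)^n(x,-1)$, with $n\ge2$.**

The group $H_2(X(w))$ is generated by the base torus, which lies in the radical, and the $n$ differences between an $n$-framed handle and the $(-1)$-framed handle. The intersection matrix $\Lambda$ of these differences has diagonal entries $n-1$ and all other entries $-1$. So $\sigma(X(w))=\sigma(\Lambda)$.

All the surgery curves are fibres of $x\times(y\times z)$. Thus $Y(w)$ is obtained as in Lemma 3, with $U=x\times D^2$, from $T^3$ and the manifold $S$ given by the same surgeries on fibres of $S^1\times S^2$.

The manifold $S$ is surgery on a $0$-framed unknot and $n+1$ of its meridians, framed $n,\dots,n,-1$. Blow down the last meridian, and then the unknot, whose framing has become $+1$. What remains is the mirror image $L$ of $T(n,n)$, with linking matrix $\Lambda$. The rows of $\Lambda$ sum to zero, so its framing is the Seifert framing and $S=S_L$. Also $b_1(S)=1$, since $\Lambda$ has nullity one.

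The monodromy $h_n^nh_{-1}$ has trivial matrix part. So $\phi_w$ takes values in the torsion-free abelian group $\mathbb Q^2\times\mathbb Z$. It therefore kills the meridian $[z,y]$ of $U$, and so it is induced by homomorphisms on $T^3$ and $S$. The homomorphism on $S$ is nonzero on $x$. Since $b_1(S)=1$, it has the same kernel as the homomorphism in (3).

Finally $x\neq0$ in $H_1(T^3;\mathbb Q)$, so Lemma 3(a) gives $\rho(Y(w),\phi_w)=\rho(S_L,\epsilon)$. By (6), (3) and (4),
$$nf(n)-f(1)=\rho(S_L,\epsilon)+\sigma(\Lambda)=\frac{n^2-1}{3}.$$

With (8) and oddness, this gives $f(n)=\frac13\left(n+\frac1n\right)$ for all $n\ne0$. Now (7) proves Theorem 1. ∎

### 4.4. Linear independence

The Alexander polynomials $\Delta_n=t+n(t-1)^2$ of the twist knots are pairwise coprime. From the Seifert matrix, for $\omega\ne1$,
$$\sigma_{T_n}(\omega)=\begin{cases}2&\text{if } n|1-\omega|^2>1,\\ 0&\text{if } n|1-\omega|^2<1.\end{cases}\tag{9}$$
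So $\rho^0(T_n)=0$ for $n<0$. Call an integer $n<0$ *good* if $\rho(T_n,P)<0$ for every proper submodule $P\subset A(T_n)$.

*The knots $T_n$ with $n$ good are linearly independent.* Suppose that a sum $\#_k\, m_kT_k$ of them is slice. Fix $n$, and apply Proposition 4 with $p=\Delta_n$.

For $k\ne n$ we have $A^p(T_k)=0$, so each copy of $T_k$ contributes $\pm\rho^0(T_k)=0$. We also have $A^p(T_n)=A(T_n)$, and its isotropic submodules are proper because the Blanchfield form is nonsingular. So a sum of $|m_n|$ negative numbers is zero, and $m_n=0$.

If $n\le-3$ and the discriminant $1-4n$ is not a square, then $\Delta_n$ is irreducible. The only proper submodule is then $0$, so $n$ is good by Theorem 1. For $n=-q^2-q-1$ with $q\ge1$, the discriminant $(2q+1)^2+4$ is not a square. This proves Theorem B, and also the case $q=1$. ∎

## 5. Davis's bound and the remaining twist knots

Let $\Sigma$ be a Seifert surface for $K$ of genus $g\ge1$. Let $L\subset\Sigma$ be a $g$-component link representing a metabolizer of the Seifert form, and let $P\subset A^p(K)$ be the submodule it generates. Let $\nu_1,\dots,\nu_g\subset S^3\setminus\Sigma$ be the meridians of the bands carrying $L$, so that $\operatorname{lk}(\nu_i,L_j)=\delta_{ij}$. Let $\eta(L)$ be the rank of $H_1(M(L);\mathbb Q[\mathbb Z^g])$.

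**Proposition 5.** *The submodule $P$ is isotropic. If the $\nu_i$ are $\mathbb Z$-linearly independent in $A^p(K)/P$, then*
$$|\rho(K,P)-\rho^0(L)|\le g-1-\eta(L).$$

When $K$ is a sum of $p$-anisotropic knots $K_i$, formula (2) gives $\rho(K,P)=\sum\rho^1_p(K_i)$. So Proposition 5 recovers [D1, Theorems 5.6 and 5.7]. Its proof follows [CHL, §8] and [D1].

*Proof.* Extend $L$ to a basis of $H_1(\Sigma)$. In the dual basis of $H_1(S^3\setminus\Sigma)$, the Blanchfield form has matrix $(1-t)(V-tV^T)^{-1}$ [Ke]. The upper left $g\times g$ block of $V$ vanishes, so the lower right block of this inverse vanishes. The push-offs of $L$ lie in the span of the last $g$ dual basis vectors. Hence $P$ is isotropic.

Attach $0$-framed 2-handles along $L$ to $M(K)\times I$. After surgery on $L$, the surface $\Sigma$ compresses to a disc, so the new boundary is $M(L)\#(S^1\times S^2)$. Attaching a 3-handle gives a cobordism $C$ from $M(K)$ to $M(L)$. The linking matrix of $L$ is zero, so $\sigma(C)=0$.

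The map $\phi_P$ kills $L$, so it extends over $C$. The $\nu_i$ form a basis of $H_1(M(L))$ and map to independent elements of $A^p(K)/P$. So the restriction of $\phi_P$ to $M(L)$ has the same kernel as the abelianization. Therefore
$$\rho^0(L)-\rho(K,P)=\sigma^{(2)}(C).$$

A meridian of $K$ generates $H_1(C;\mathbb Z)$. From now on use coefficients in $\mathcal U$. Facts (F2) and (F3) give $H_1(C)=0$. Duality then gives $H_3(C,\partial C)=0$, and it also gives $H_3(M(L))=0$ and $\dim H_2(M(L))=\eta(L)$.

The sequence of the triple $(C,\partial C,M(K))$ now shows that $H_3(C,M(K))=0$ and that
$$0\to H_2(M(L))\to H_2(C,M(K))\to H_2(C,\partial C)$$
is exact. Counting handles gives $\dim H_2(C,M(K))=g-1$, so the last map has rank $g-1-\eta(L)$. The map $H_2(C)\to H_2(C,\partial C)$ factors through it, and (F1) finishes the proof. ∎

*Proof of Theorem 2.* By (9), the signature functions of the $T_n$ with $n>0$ jump at distinct points, and those with $n<0$ vanish. So no $T_n$ with $n>0$ occurs in a relation. By §4.4, it remains to show that $n$ is good when $n\le -3$ and $1-4n$ is a square. This means $n=-k(k+1)$ with $k\ge2$.

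Let $\alpha,\beta$ be the cores of the two annuli in the Seifert surface $\Sigma$ of $T_n$. For $j=k$ and $j=-k-1$, the simple closed curve $J$ in the class $\alpha+j\beta$ has self-linking $n+j+j^2=0$.

The curve $J$ runs once over the first band, so its knot type does not depend on the twisting of that band. With that twisting removed, $\Sigma$ is a punctured Heegaard torus, on which $\alpha$ is the $(1,0)$ curve and $\beta$ is the $(1,1)$ curve. So for both values of $j$, the knot $J$ is the positive torus knot $T(k,k+1)$.

Since $\det V\neq0$, the maps
$$H_1(\Sigma;\mathbb Q)\to H_1(S^3\setminus\Sigma;\mathbb Q)\to A(T_n)$$
are isomorphisms. Each of the two curves generates an isotropic submodule $P$, which must therefore be the line it spans. These two lines are the only nonzero proper submodules, because $t$ has distinct eigenvalues.

The band meridian links $J$ once, while the push-off of $J$ does not link $J$. So the band meridian is not in $P$. Apply Proposition 5 with $g=1$ and $p=\Delta_n$. For coprime $r,s$ one has $\int\sigma_{T(r,s)}=-\frac13(r-\frac1r)(s-\frac1s)$, a formula of Kirby and Melvin (see [Co]). Hence
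$$\rho(T_n,P)=\rho^0(T(k,k+1))=-\frac{(k-1)(k+2)}{3}<0.$$
Theorem 1 gives $\rho(T_n,0)<0$, so $n$ is good. ∎
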